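# Topological charges pumped exactly through density zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weak force on the atoms that fill a dark soliton can change the winding number of a ring condensate. Existing protocols are approximate: the soliton radiates and, in simulations, eventually breaks up. We prove that the pumping can be made exact in the one-dimensional coupled Gross–Pitaevskii equations, for all repulsive couplings, atom numbers and ring radii. For every sufficiently long time $T$, a smooth shaped force of size $O(1/T)$, acting only on the second component, changes the winding number by $\pm1$ through a single density zero and leaves no excitation behind. The steps can be repeated in any order without limit. The order $1/T$ is optimal, a spatially uniform force cannot do the same unless the ratio of atom numbers is an integer, and small errors can be removed exactly between steps.

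---

The winding number of a ring condensate is a topological charge that can change only when the wave function vanishes. Such phase slips have been driven with rotating weak links [1]. Another route uses the Bloch-like oscillation of an impurity or a two-component soliton under a constant force [2–5]. Li, Gong, Wang and Zhao [6] showed numerically that the density zeros of a driven dark soliton step the winding number up or down. Rabec *et al.* [7] observed such steps experimentally.

These protocols rely on approximate adiabatic following. In Ref. [6], the impurity protocol reaches only two winding numbers. The spin-soliton protocol emits waves and breaks down near winding number 30 for a force of 0.005, and beyond 250 for 0.0025. Shaped optical potentials prepare current-carrying states with high numerical fidelity [8]. Exact driving is possible by the fast-forward method, which deduces a potential from the continuity equation [9,10]. That potential acts directly on the condensate, however, and generically diverges at nodes [11,12], which a change of winding number cannot avoid.

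Here we construct an exact pump that keeps the two essential features of Ref. [6]: the force is weak, and it acts only on the second component. We first prove that a path of dark–bright waves connects consecutive winding numbers. Such waves are known explicitly on a ring for equal couplings [13,14], and variationally on the line under restrictions on the parameters [15]. Our existence proof covers all repulsive couplings. We then extend the fast-forward construction through the density zero and let the second component supply the required potential.

We use the thin-ring form of the model of Ref. [6]. With $\hbar$, the atomic mass and the radius set to one, and $x\in\mathbb R/2\pi\mathbb Z$, it reads

$$
\begin{aligned}
i\psi_t&=-\tfrac12\psi_{xx}+(g_1|\psi|^2+g_{12}|\phi|^2)\psi,\\
i\phi_t&=\tfrac12\big(-i\partial_x+A(t)\big)^2\phi+\big(g_{12}|\psi|^2+g_2|\phi|^2+U(x,t)\big)\phi .
\end{aligned}\tag{1}
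$$

The force on $\phi$ is $f=\dot A-U_x$, with $U$ periodic. The constant force $F$ of Ref. [6] is $A=Ft$, $U=0$. Angle brackets denote averages over the ring. The mean densities $\bar n=\langle|\psi|^2\rangle$ and $\bar m=\langle|\phi|^2\rangle$ are conserved.

If $m=|\phi|^2>0$ and $w=\partial_x\arg\phi+A$, the second equation becomes

$$
m_t+(mw)_x=0,\qquad f=w_t+ww_x+\partial_x\mathcal B[|\psi|^2,m],\tag{2}
$$

where $\mathcal B[n,m]=g_{12}n+g_2m-(\sqrt m)_{xx}/(2\sqrt m)$. Conversely, any smooth $m>0$ and $w$ obeying the first relation give a solution $\phi=\sqrt m\,e^{iS}$ with this force. One takes $A=\langle w\rangle$, $S_x=w-A$ and $U=-S_t-w^2/2-\mathcal B$.

Given a stationary state with positive amplitudes $(\rho_0,p_0)$, let $\Sigma_Q$ denote its Galilean boost with winding number $Q\in\mathbb Z$:

$$
\psi=\rho_0(x)e^{iQx},\qquad m=p_0(x)^2,\qquad w=Q,
$$

up to a translation and constant phases. Without a force, $\Sigma_Q$ rotates rigidly.

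**Theorem.** *Let $g_1,g_{12}>0$, $g_2\ge0$ and $\bar n,\bar m>0$. There are a nodeless stationary state $(\rho_0,p_0)$ and constants $C,T_0$ with the following property. For every $Q\in\mathbb Z$, either sign, and every $T\ge T_0$, there is a smooth force with*

$$|f(x,t)|\le C/T,$$

*vanishing near $t=0$ and $t=T$, that carries $\Sigma_Q$ exactly into $\Sigma_{Q\pm1}$ in time $T$. The wave function $\psi$ vanishes at exactly one point of space-time, at $t=T/2$. Its winding number is $Q$ before that instant and $Q\pm1$ after it. At all times both densities are within $C/T$ of those of a travelling wave that is uniform or has a single dip filled by a single peak.*

The constants do not depend on $Q$, and consecutive steps join smoothly. Any infinite sequence of unit steps can therefore be realized. In particular, for every $0<F\le C/T_0$, a force bounded by $F$ raises the winding number at the rate $F/C$ forever.

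The theorem covers both coupling sets of Ref. [6], $(g_1,g_{12},g_2)\propto(1,1,0)$ and $(3,2,1)$. Thus an impurity with no self-interaction already gives unlimited pumping. If $g_1g_2\ge g_{12}^2$, the energy of real states is strictly convex in the densities, so $(\rho_0,p_0)$ is the uniform ground state.

To explain the mechanism, we begin with the undriven waves. Put $\xi=x-vt$, $\psi=u(\xi)e^{iv\xi+i(v^2/2-\mu)t}$, $m=p(\xi)^2$ and $w=v$. With $n=|u|^2$ and $W=g_1n+g_{12}p^2$, Eq. (1) with $f=0$ becomes

$$u''=2(W-\mu)u,\tag{3}$$

$$-\tfrac12p''+(g_{12}n+g_2p^2)p=\nu p.\tag{4}$$

For even $W$, let $z_+$ and $z_-$ be the even and odd real solutions of Eq. (3) with $z_+(0)=z_-'(0)=1$.

**Lemma.** *There are smooth functions $n(\xi,\tau)$ and $p(\xi,\tau)>0$, even and $2\pi$-periodic in $\xi$, and smooth real functions $\mu,\nu,c,y$ of $\tau\in[0,1]$, all independent of $\tau$ near $0$ and $1$, such that:*

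*(i) $\langle n\rangle=\bar n$, $\langle p^2\rangle=\bar m$, Eq. (4) holds, and $u=cz_-+iyz_+$ satisfies $|u|^2=n$.*

*(ii) On $[0,\pi]$, $n$ is nondecreasing and $p$ is nonincreasing. Moreover $n>0$ except at $(\xi,\tau)=(0,\frac12)$.*

*(iii) Under $\tau\to1-\tau$, $y$ changes sign and the other functions are unchanged. Also $y>0$ for $\tau<\frac12$, $c(0)=0$ and $c(\frac12)>0$.*

The parameter $y$ generalizes the relative velocity $v_r$ in the dark soliton profile $iv_r+\sqrt{1-v_r^2}\tanh(\sqrt{1-v_r^2}\,\xi)$. The proof uses global bifurcation with preservation of nodal properties [16], in the analytic setting introduced by Dancer [17].

*Proof. Step 1: an equation that is regular at the zero.* For continuous even $n$, let $p[n]>0$ minimize

$$\int\big(\tfrac12p'^2+g_{12}np^2+\tfrac12g_2p^4\big)\quad\text{at}\quad\langle p^2\rangle=\bar m.$$

By convexity in $p^2$, this is the unique positive normalized solution of Eq. (4). The operator $L=-\frac12\partial^2+g_{12}n+g_2p^2-\nu$ is nonnegative, with kernel spanned by $p$. Hence the linearization $L+2g_2p^2$ is positive definite on $p^\perp$. By the implicit function theorem, $n\mapsto p[n]$ is analytic from $C^0$ to $C^2$. Write $m=p[n]^2$.

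Products of solutions of Eq. (3) satisfy

$$n'''=8(W-\mu)n'+4W'n,\tag{5}$$

which has the first integral $J=\frac12nn''-\frac14n'^2-2(W-\mu)n^2$. Where $n>0$, the amplitude $\rho=\sqrt n$ obeys

$$-\tfrac12\rho''+\frac{J}{2\rho^3}+W\rho=\mu\rho.\tag{6}$$

For now we allow both $n$ and $J$ to be negative. Put $n=\bar n+h$, with $h$ even, periodic, $C^2$ and of zero mean. Equation (5) is equivalent to

$$h''+8\mu h-6g_1\big(n^2-\langle n^2\rangle\big)-g_{12}\,\partial^{-1}(8mn'+4m'n)=0,\tag{7}$$

where $\partial^{-1}$ is the primitive of zero mean.

The function $h=0$ solves Eq. (7) for every $\mu$. A perturbation $\cos k\xi$ of $n$ changes $m$ by $-\gamma_k\cos k\xi$, where $\gamma_k=g_{12}\bar m/(k^2/4+g_2\bar m)$. The linearization of Eq. (7) therefore multiplies $\cos k\xi$ by $8(\mu-\mu_k)$, with

$$8\mu_k=k^2+12g_1\bar n+8g_{12}\bar m-4g_{12}\bar n\gamma_k .$$

The $\mu_k$ increase strictly with $k$. By the simple-eigenvalue bifurcation theorem [18], the nonconstant solutions near $(\mu_k,0)$ form one analytic curve, $h=s\cos k\xi+O(s^2)$.

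For a large constant $K$, Eq. (7) takes the form $h=(\mu+K)\Lambda h+H(h)$. Here $\Lambda$ is compact with simple eigenvalues $1/(\mu_k+K)$, and $H$ is compact and $o(\|h\|)$. Let $\mathcal C$ be the connected component through $(\mu_1,0)$ of the closure of the nonconstant solutions. Rabinowitz's theorem [16] for equations of this form states that $\mathcal C$ is unbounded or contains some $(\mu_k,0)$ with $k\ge2$.

*Step 2: the shape is preserved.* For a solution with $n>0$, put $\alpha=\rho'$ and $\eta=-p'$. Both vanish at $0$ and $\pi$. Differentiating Eqs. (6) and (4) gives

$$
-\tfrac12\alpha''+K_1\alpha=2g_{12}\rho p\,\eta,\qquad
-\tfrac12\eta''+K_2\eta=2g_{12}\rho p\,\alpha,\tag{8}
$$

with $K_1=3g_1n+g_{12}m-3J/(2n^2)-\mu$ and $K_2=g_{12}n+3g_2m-\nu$.

Call the solution *single-dip* if $\alpha,\eta>0$ on $(0,\pi)$, with nonzero slopes at both ends. This is an open condition. A limit of single-dip solutions has $\alpha,\eta\ge0$. If the limit has $n>0$ and is not single-dip, the strong maximum principle and Hopf's lemma force one of $\alpha,\eta$ to vanish identically. Equation (8) then makes both vanish, so the limit is uniform.

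Near $(\mu_1,0)$, all nonconstant solutions are single-dip up to a shift by $\pi$, because $\gamma_1>0$. Near $(\mu_k,0)$ with $k\ge2$, none is. Consequently, on any connected subset of $\mathcal C$ that contains $(\mu_1,0)$ and has $n>0$, every other point is single-dip up to that shift.

*Step 3: single-dip solutions are bounded.* Below, $C$ depends only on the couplings and mean densities. Since $n>0$, comparing $p[n]$ with a constant gives $\|p\|_{H^1}\le C$. Multiplying Eq. (6) by $\rho$ gives

$$\int\Big(\tfrac12\rho'^2+\frac J{2n}+g_1n^2+g_{12}mn\Big)=2\pi\bar n\mu.\tag{9}$$

Suppose $J\ge0$. By Eq. (8), $\alpha$ is a positive supersolution of $-\frac12\partial^2+K_1$ on $(0,\pi)$. Picone's identity then gives $\int(\frac12\zeta'^2+K_1\zeta^2)\ge0$ for every test function $\zeta$ supported there. Fixing one $\zeta\neq0$ and using $\int n=2\pi\bar n$, we get $\mu\le C$. Equation (9) now yields $\mu\ge0$ and $\|\rho\|_{H^1}\le C$.

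Suppose $J<0$. With $m$ held fixed, $n$ is a constrained critical point of the convex functional

$$\int\Big(\tfrac12\big[(\sqrt n)'\big]^2+\frac{|J|}{2n}+\tfrac12g_1n^2+g_{12}mn\Big),$$

and so minimizes it. Comparing with $\bar n$ and using $\langle1/n\rangle\ge1/\bar n$ gives $\|\rho\|_{H^1}\le C$. Equation (9) then gives $\mu\le C$.

For the lower bound, note that bounded sets of $H^1$ are precompact in $C^0$, so $p[\cdot]$ is Lipschitz on them. Hence $\|\eta\|_2\le C\|h\|_\infty\le C\|\alpha\|_2$. Multiply the first equation of (8) by $\alpha$ and use $K_1\ge-\mu$. This gives $-\mu\|\alpha\|_2^2\le C\|\alpha\|_2^2$, so $\mu\ge-C$.

In both cases $|\mu|+\|n\|_{H^1}\le C$, and Eq. (7) bounds $h$ in $C^2$.

*Step 4: the path.* If $n>0$ held throughout $\mathcal C$, Steps 2 and 3 would exclude both of Rabinowitz's alternatives. So $\mathcal C$ contains a point with $\min n\le0$.

By Lyapunov–Schmidt reduction, $\mathcal C$ is locally a finite-dimensional real-analytic set. Every such set is the image of an analytic manifold under a proper analytic map [19, Theorem 0.1]. Nearby points of $\mathcal C$ are therefore joined by finitely many arcs, each analytic up to its endpoints. By connectedness, the same holds for any two points of $\mathcal C$.

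Follow such a path from $(\mu_1,0)$ until $\min n=0$ for the first time, and discard the part before its last visit to $(\mu_1,0)$. After a possible shift by $\pi$, its interior points are single-dip. At its end, $n$ is nondecreasing on $[0,\pi]$ and $n(0)=n'(0)=0$. There $n''(0)>0$, since otherwise the linear equation (5) would give $n\equiv0$. Thus $\xi=0$ is the only zero.

Along the path,

$$J=n(0)\,D,\qquad D=\tfrac12n''(0)-2\big(W(0)-\mu\big)n(0),$$

so $J>0$ just before the end. If $J$ vanishes earlier, start the path at the last such point. Otherwise, prepend the uniform solutions, on which $J=2\bar n^2(\mu-g_1\bar n-g_{12}\bar m)$, beginning at $J=0$. In either case the path starts with $n>0$ and $J=0$, and has $J>0$ in its interior.

Set $y=\sqrt{n(0)}$ and $c=\sqrt D$. Parametrize the path by $\tau\in[0,\frac12]$, holding it fixed near $\tau=0$ and approaching each endpoint of each arc like $e^{-1/|\tau-\tau_0|}$. A radicand that vanishes at an endpoint is a power of the arc parameter times a positive analytic function. Hence $y$ and $c$ are smooth, and all their derivatives vanish at the junctions.

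Extend to $[\frac12,1]$ by the reflection in (iii). Equations (4) and (5) are ordinary differential equations with initial data smooth in $\tau$, so $n$ and $p$ are jointly smooth. Finally, $c^2z_-^2+y^2z_+^2$ and $n$ solve the linear equation (5) with the same three initial values. Therefore $|u|^2=n$. ∎

At the ends of this path, $u=i\rho_0$ and $u=-i\rho_0$, where $\rho_0=\sqrt{n(\cdot,0)}$. We set $p_0=p(\cdot,0)$. The current of $u$ is $j=\operatorname{Im}(\bar uu')=-cy$.

For $\tau\ne\frac12$, the phase gradient $j/n$ is periodic, so $u(\xi+2\pi)=e^{i\beta}u(\xi)$. This extends to $\tau=\frac12$ by continuity. Since $e^{i\beta}=u(\pi)/u(-\pi)$, we can choose $\beta(\tau)$ smooth with $\beta(0)=0$.

For $\tau$ near $\frac12$, as $\xi$ runs from $-\pi$ to $\pi$, $u$ goes from near the negative real axis to near the positive real axis. It crosses the imaginary axis only once, at $iy$. Thus $\oint j/n\to\mp\pi$ as $y\to0^\pm$, which is the ring version of the phase jump identified in Ref. [6]. Continuity of $\beta$ then gives

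$$
\oint\frac jn\,d\xi-\beta=\begin{cases}0,&\tau<\frac12,\\ 2\pi,&\tau>\frac12,\end{cases}\qquad \beta(1)=-2\pi.\tag{10}
$$

We next turn this path into an exact solution of the driven equations.

*Proof of the Theorem.* Put $\varepsilon=1/T$ and $\tau=\varepsilon t$. From now on, dots denote $\tau$-derivatives. Let

$$M(\xi,\tau)=\int_0^\xi n_\tau\,d\xi',$$

which is odd and periodic. The usual fast-forward choice adds the phase gradient $-\varepsilon M/n$. Its slope at $\xi=0$ is $-2\varepsilon\dot y/y$, which is unbounded near the zero. We remove this singularity by slightly skewing the dip.

*Step 1: two exact divisions by $n$.* Work near $(0,\frac12)$, where $c>0$. From $n=c^2z_-^2+y^2z_+^2$,

$$
M=\int_0^\xi\partial_\tau(c^2z_-^2)\,d\xi'+yG,\qquad G=\int_0^\xi\big(2\dot yz_+^2+y\,\partial_\tau z_+^2\big)d\xi'.
$$

The first integral is odd and $O(\xi^3)$. It therefore equals $c^2z_-^2b=(n-y^2z_+^2)b$ with $b$ smooth and odd. Define

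$$a=(G-yz_+^2b)/c .$$

Since $j=-cy$, this gives $M+ja=nb$.

Multiply $a$ by a smooth cutoff that is even in $\xi$, equals one near $(0,\frac12)$, and has small support. Extend $a$ periodically. Since $n>0$ away from $(0,\frac12)$, we obtain globally

$$M+ja=nq_1,\tag{11}$$

with $a$ and $q_1$ smooth, odd and periodic.

The function $M_1=\partial_\tau\int_0^\xi na\,d\xi'$ is even and periodic. We use the Malgrange–Mather division theorem [20] in the following form. Because $n(\cdot,\frac12)$ has a zero of order exactly two, every smooth function can be written near $(0,\frac12)$ as $r(\tau)+r_1(\tau)\xi+nq$, with $r,r_1,q$ smooth. Apply this to $M_1$ and average over $\xi\to-\xi$, which removes $r_1$. Cutting off $r$ away from $\tau=\frac12$ gives globally

$$M_1=r(\tau)+nq_2,\tag{12}$$

with $q_2$ smooth and periodic. The functions $a,r,q_1,q_2$ are independent of $\varepsilon$ and vanish near $\tau=0$ and $\tau=1$.

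*Step 2: the wave function.* For small $\varepsilon$, define

$$
\theta=-\int_0^\xi\frac{\varepsilon q_1+\varepsilon^2q_2}{1+\varepsilon a}\,d\xi',\qquad v(\tau)=-\frac{\beta+\theta(2\pi,\tau)}{2\pi},
$$

$$\Phi=u\sqrt{1+\varepsilon a}\;e^{i(\theta+v\xi)}.\tag{13}$$

The choice of $v$ makes $\Phi$ periodic. Its density is $N=n(1+\varepsilon a)$, with mean $\bar n$ because $na$ is odd. Its only zero is at $(0,\frac12)$. By Eq. (10), its winding number is $0$ before the zero and $1$ after it.

By Eqs. (11) and (12), the current of $\Phi$ is $vN+\mathcal J$, where

$$\mathcal J=j(1+\varepsilon a)+N\theta_\xi=j-\varepsilon M-\varepsilon^2(M_1-r).$$

The continuity equation therefore holds exactly:

$$\varepsilon N_\tau+\mathcal J_\xi=0.\tag{14}$$

*Step 3: the potential is smooth and small.* Consider the residual

$$
\mathcal R=i\varepsilon\Phi_\tau-iv\Phi_\xi+\tfrac12\Phi_{\xi\xi}+\big(\mu-\tfrac12v^2-g_1N-g_{12}p^2\big)\Phi .
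$$

It is smooth in $(\xi,\tau,\varepsilon)$, and it vanishes at $\varepsilon=0$ by Eq. (3). Equation (14) gives

$$\operatorname{Im}(\bar\Phi\mathcal R)=\tfrac12(\varepsilon N_\tau+\mathcal J_\xi)=0.$$

So $V=\mathcal R/\Phi$ is real and smooth away from the zero.

Near the zero, write $\Phi=uE$ with $E$ smooth and nonvanishing, and put $Z=\mathcal R/E$. Then $\operatorname{Im}(\bar uZ)=0$, that is,

$$cz_-\operatorname{Im}Z=yz_+\operatorname{Re}Z .$$

Setting $\xi=0$ shows that $\operatorname{Re}Z$ vanishes there for $\tau\ne\frac12$, and by continuity for all $\tau$. Since $z_-$ has a simple zero at $\xi=0$,

$$V=\operatorname{Re}Z/(cz_-)$$

is smooth in $(\xi,\tau,\varepsilon)$ across the density zero, and $Z=Vu$. Because $V=0$ at $\varepsilon=0$, $V$ and each of its $(\xi,\tau)$-derivatives are $O(\varepsilon)$.

*Step 4: the second component supplies the potential.* Define

$$
\tilde m=p^2+\frac{V-\langle V\rangle}{g_{12}},\qquad w=v-\frac{\varepsilon}{\tilde m}\int_0^\xi\tilde m_\tau\,d\xi'.\tag{15}
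$$

For small $\varepsilon$ we have $\tilde m>0$, and this fixes $T_0$. Also $\langle\tilde m\rangle=\bar m$, so $w$ is periodic. Set $\xi=x-X(t)$ and

$$\psi=e^{i\chi(t)}\Phi,\qquad \frac{dX}{dt}=v,\qquad\frac{d\chi}{dt}=\tfrac12v^2-\mu+\langle V\rangle .$$

The identity $\mathcal R=V\Phi$ is then exactly the first equation of (1), with $|\phi|^2=\tilde m$.

The pair $(\tilde m,w)$ satisfies the continuity equation in (2). So the second equation of (1) holds with the force

$$f=\varepsilon w_\tau+(w-v)w_\xi+\partial_\xi\mathcal B[N,\tilde m].\tag{16}$$

This is smooth in $(\xi,\tau,\varepsilon)$. It vanishes at $\varepsilon=0$, because $\mathcal B[n,p^2]=\nu$ by Eq. (4). Hence $|f|\le C\varepsilon$. Likewise $N-n$ and $\tilde m-p^2$ are $O(\varepsilon)$.

Near $\tau=0$ and $\tau=1$, all corrections and the force vanish. There $v=0$ and $v=1$, respectively, so the state is $\Sigma_0$ at the start and $\Sigma_1$ at the end. The reflection $x\to-x$ gives the downward step. Finally, the Galilean transformation

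$$\psi\to e^{i(Qx-Q^2t/2)}\psi(x-Qt,t),\qquad w\to w(x-Qt,t)+Q,$$

with $m$ and $f$ translated in the same way, gives the steps from $\Sigma_Q$ with the same bound on $f$. ∎

Several solitons can also be driven together. Apply the theorem on a ring of circumference $2\pi/\ell$ and repeat the solution periodically. This gives exact steps of $\pm\ell$ through $\ell$ simultaneous zeros.

We now ask whether a weaker or simpler force could do the same. The total kinetic momentum

$$P=\int\big[\operatorname{Im}(\bar\psi\psi_x+\bar\phi\phi_x)+A|\phi|^2\big]dx$$

obeys $dP/dt=\int f|\phi|^2dx$. It increases by $2\pi(\bar n+\bar m)$ from $\Sigma_Q$ to $\Sigma_{Q+1}$. Every exact step must therefore satisfy

$$\sup|f|\ \ge\ \frac{1+\bar n/\bar m}{T}.\tag{17}$$

The order $1/T$ in the theorem is thus optimal.

If the force is uniform in space, with any time dependence, the canonical momentum $\int\operatorname{Im}(\bar\psi\psi_x+\bar\phi\phi_x)\,dx$ is conserved. Suppose the pair returns to its initial form up to a translation, constant phases, and factors $e^{iqx}$ and $e^{ilx}$ with integers $q,l$. Then

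$$q\bar n+l\bar m=0.\tag{18}$$

An exact unit step by a uniform force therefore requires $\bar n/\bar m$ to be an integer. For an irrational ratio, no uniform force gives an exactly repeating pump of this kind with $q\neq0$. Spatial shaping is thus necessary for generic atom numbers.

Small errors need not accumulate from step to step. By Galilean invariance it suffices to consider $Q=0$. Take smooth data with the correct atom numbers, within a small distance $\delta$ of $(\rho_0,p_0)$ in $H^9$, and with $|A(0)|\le\delta$. Their force-free evolution stays $O(\delta)$-close to the stationary solution for unit time. Let $n^{\rm free}$ be the resulting density of $\psi$, and prescribe

$$n=\sigma(t)\,n^{\rm free}+\big(1-\sigma(t)\big)\rho_0^2,$$

where $\sigma$ is smooth, equal to one near $t=0$ and zero near $t=1$.

This density determines everything else, as a flat output does in control theory [21]. The velocity $s$ of $\psi$ follows from $n_t+(ns)_x=0$ and $\langle s\rangle=0$. The density $m$ follows from $\langle m\rangle=\bar m$ and

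$$g_{12}m_x=-s_t-ss_x-\partial_x\Big[g_1n-\frac{(\sqrt n)_{xx}}{2\sqrt n}\Big],$$

whose right side has zero mean. Equation (2), with $\langle w\rangle=\sigma A(0)$, then gives $w$ and $f$.

These formulas involve only the derivatives $\partial_t^k\partial_x^ln$ with $2k+l\le8$, which differ from their stationary values by $O(\delta)$. Hence $m>0$ and $f=O(\delta)$. The construction reproduces the free solution near $t=0$ and $\Sigma_0$ near $t=1$. A small state-dependent force thus restores $\Sigma_Q$ exactly, without any density zero. The pump can therefore be started from a whole neighborhood of $\Sigma_Q$, and reset after every step.

An implementation would need a state-selective force that can be shaped in space and time. As in Ref. [6], its average around the ring is not zero. In physical units, Eq. (17) reads $T\sup|f|\ge\hbar(N_1+N_2)/(RN_2)$, where $N_1,N_2$ are the atom numbers and $R$ is the radius.

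The results hold within one-dimensional mean-field theory and do not cover the two-dimensional vortex protocol of Ref. [6]. We have not computed $C$ or $T_0$, or proved that the waves along the path are stable. The reset requires knowledge of the state, and the noise tolerated during a step may depend on $T$.

In conclusion, the winding number of a repulsive binary ring condensate can be stepped exactly and indefinitely by an arbitrarily weak force on one component. Global bifurcation supplies a path through a black dark–bright soliton for all repulsive couplings and atom numbers. A small skewing of the density dip makes the driving smooth at the zero. The breakdown seen under a constant force is therefore not an intrinsic limit of pumping through density zeros.

---

[1] K. C. Wright *et al.*, Phys. Rev. Lett. **110**, 025302 (2013).

[2] A. M. Kosevich, Low Temp. Phys. **27**, 513 (2001).

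[3] D. M. Gangardt and A. Kamenev, Phys. Rev. Lett. **102**, 070402 (2009).

[4] L.-C. Zhao *et al.*, Phys. Rev. A **101**, 043621 (2020).

[5] S. Bresolin, A. Roy, G. Ferrari, A. Recati and N. Pavloff, Phys. Rev. Lett. **130**, 220403 (2023).

[6] X.-L. Li, M. Gong, Y.-H. Wang and L.-C. Zhao, *Topological charges engineered by density zeros*, arXiv:2412.07101.

[7] F. Rabec, G. Chauveau, G. Brochier, S. Nascimbene, J. Dalibard and J. Beugnon, arXiv:2412.04355.

[8] R. Testa and D. Cassettari, arXiv:2601.21144.

[9] S. Masuda and K. Nakamura, Proc. R. Soc. A **466**, 1135 (2010).

[10] E. Torrontegui, S. Martínez-Garaot, A. Ruschhaupt and J. G. Muga, Phys. Rev. A **86**, 013601 (2012).

[11] S. Martínez-Garaot, M. Palmero, J. G. Muga and D. Guéry-Odelin, Phys. Rev. A **94**, 063418 (2016).

[12] A. Patra and C. Jarzynski, arXiv:1707.01490; arXiv:2101.05901.

[13] J. Smyrnakis, M. Magiropoulos, G. M. Kavoulakis and A. D. Jackson, arXiv:1207.6489.

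[14] Z. Wu and E. Zaremba, arXiv:1309.1734.

[15] S. López-Martínez, arXiv:2508.19216.

[16] P. H. Rabinowitz, J. Funct. Anal. **7**, 487 (1971).

[17] E. N. Dancer, Proc. London Math. Soc. (3) **27**, 747 (1973).

[18] M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. **8**, 321 (1971). For the analytic version, see B. Buffoni and J. Toland, *Analytic Theory of Global Bifurcation* (Princeton University Press, 2003), Chap. 8.

[19] E. Bierstone and P. D. Milman, Publ. Math. IHÉS **67**, 5 (1988).

[20] M. Golubitsky and V. Guillemin, *Stable Mappings and Their Singularities* (Springer, 1973), Chap. IV.

[21] M. Fliess, J. Lévine, P. Martin and P. Rouchon, Int. J. Control **61**, 1327 (1995).
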